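\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{Algebraic varieties with isomorphic $\C^*$-cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

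\begin{abstract}
We determine all varieties that have the same $\C^*$-cylinder as a given complex variety $X$. They are cyclic covers of $X$, and their isomorphism classes form a finite abelian group. Every finite abelian group occurs for affine-ruled varieties, and there are smooth factorial affine-ruled counterexamples to Laurent cancellation that carry no $\C^*$-action. For affine varieties that are not $\A^1$-uniruled, we prove that having isomorphic $\C^*$-cylinders, isomorphic products with some variety, or isomorphic cartesian powers are equivalent conditions.
\end{abstract}
\maketitle

\section*{Introduction}

The Laurent Cancellation Problem asks whether a complex variety is determined by its product with $\C^*$. We study the following more precise form of it.

\begin{problem}
Given a variety $X$, describe the set $\LL(X)$ of isomorphism classes of varieties $Y$ such that $Y\times\C^*\simeq X\times\C^*$.
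\end{problem}

The set $\LL(X)$ has a single element when $X$ is an affine curve \cite{Yo,Fr}, a torus \cite{BG} or a smooth variety of log-general type \cite{IF}. Dubouloz \cite{Du} found smooth factorial affine varieties of every dimension $d\geq2$, of logarithmic Kodaira dimension $d-1$, for which it is larger. Dubouloz and Poloni \cite{DP} then observed that if an invertible function $f$ has weight $m$ for a $\C^*$-action on $X$, the covers $t^\ell f=1$ with $\ell$ prime to $m$ belong to $\LL(X)$. Their main theorem says that the affine-ruled hypersurfaces
\begin{equation}\label{eq:DP}
t^\ell(x_1^2\cdots x_n^2z-y^m)=1,\qquad \ell\in(\Z/m)^*/\{\pm1\},
\end{equation}
are pairwise nonisomorphic. They also showed that some of these have isomorphic squares.

These results give lower bounds for $\LL(X)$ for particular varieties. Our first theorem describes $\LL(X)$ for every variety, whether or not it is affine or normal.

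\begin{thm*}
For every variety $X$ there are an integer $m\geq0$, an invertible function $f$ on $X$ and a subgroup $H\subset(\Z/m)^*$ containing $-1$ such that
\[
\ell\longmapsto X_\ell=\{t^\ell=f\}\subset X\times\C^*
\]
induces a bijection from $(\Z/m)^*/H$ onto $\LL(X)$. In particular, $\LL(X)$ is finite. Moreover, $X_\ell^{\,n}\simeq X^n$ whenever $\ell^n\in H$.
\end{thm*}

It follows for instance that the list \eqref{eq:DP} is complete. We show that every pair $(m,H)$ with $m\geq1$ occurs for a smooth affine surface, and for a smooth affine-ruled variety of any dimension $d\geq3$.

The theorem says that all counterexamples come from the construction of \cite{DP}, with one change: $\C^*$-actions must be replaced by arbitrary families of automorphisms parametrized by $\C^*$. For affine-ruled varieties, this change cannot be avoided. Here $\varphi$ denotes Euler's function.

\begin{thm*}
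Let $d\geq4$ and let $m\geq5$, $m\neq6$. There is a smooth factorial affine-ruled affine variety $X$ of dimension $d$ such that $\LL(X)$ has exactly $\varphi(m)/2$ elements, none of which admits a nontrivial $\C^*$-action.
\end{thm*}

For affine varieties that are not covered by affine lines, we prove that the same finite group accounts for every failure of cancellation and for every failure of uniqueness of roots.

\begin{thm*}
Let $X$ be an affine variety that is not $\A^1$-uniruled, for example a smooth one of nonnegative logarithmic Kodaira dimension. For any variety $Y$, the following are equivalent:
\begin{enumerate}
\item $X\times\C^*\simeq Y\times\C^*$;
\item $X\times Z\simeq Y\times Z$ for some variety $Z$;
\item $X^n\simeq Y^n$ for some $n\geq1$.
\end{enumerate}
If they hold, there is an integer $e\geq1$ such that, for $n\geq2$, we have $X^n\simeq Y^n$ if and only if $e$ divides $n$. Every $e\geq1$ occurs for a pair of nonisomorphic smooth varieties.
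\end{thm*}

Cancellation of $Z=\A^n$ for such varieties is due to Iitaka and Fujita \cite{IF} and to Dry{\l}o \cite{Dr}. Cancellation of general factors was studied by Fujita \cite{Fu} for complete varieties, and recently by Hajra and Upmanyu \cite{HU} for affine cones with an isolated singularity. Our first and third theorems have models in group theory. For a finitely generated group $G$ with finite commutator subgroup, the groups $G'$ with $G'\times\Z\simeq G\times\Z$ form a finite abelian group \cite{Wa,HM,Wi}, and Hirshon \cite{Hi} related this condition to isomorphisms between direct powers.

\smallskip

In Section 1 we describe $\LL(X)$ for an arbitrary variety. In Section 2 we compute it for several families of surfaces and realize all pairs $(m,H)$. Section 3 contains the affine-ruled examples without $\C^*$-actions. Products and powers are treated in Section 4.

\section{Loops of automorphisms and $\C^*$-cylinders}

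A variety is an integral separated scheme of finite type over $\C$. We use the following results of Rosenlicht \cite{Ro} (see also \cite[\S1]{KKV}): the group $U(X)=\OO(X)^*/\C^*$ is free abelian of finite rank, and $U(X\times Y)=U(X)\oplus U(Y)$. We put $N(X)=\mathrm{Hom}(U(X),\Z)$. A morphism $h:Y\to X$ induces a homomorphism $h_*:N(Y)\to N(X)$.

\subsection{Weights of loops}

Let $\gamma:\C^*\times X\to X$, $(s,x)\mapsto\gamma_s(x)$, be a morphism with $\gamma_1=\id$. By Rosenlicht's theorem, there is an element $w_\gamma\in N(X)$, the \emph{weight} of $\gamma$, such that
\[
g(\gamma_s(x))=s^{w_\gamma(g)}g(x)\qquad\text{for all }g\in\OO(X)^*.
\]
We call $\gamma$ a \emph{loop} if $(s,x)\mapsto(s,\gamma_s(x))$ is an automorphism of $\C^*\times X$. We do not require that $\gamma_{ss'}=\gamma_s\gamma_{s'}$. Loops form a group under pointwise composition, so their weights form a subgroup $\Lambda(X)\subset N(X)$. We put $A(X)=N(X)/\Lambda(X)$.

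\begin{lemma}\label{lem:stable}
For every torus $T$, we have $\Lambda(X\times T)=\Lambda(X)\oplus N(T)$. Hence $A(X\times T)=A(X)$.
\end{lemma}

\begin{proof}
The loops on $X$ and the one-parameter subgroups of $T$ give one inclusion. Conversely, let $\gamma$ be a loop on $X\times T$. After composing it with a one-parameter subgroup of $T$, we may assume that $w_\gamma$ vanishes on $U(T)$. Then $\gamma$ preserves the projection to $T$. So it restricts to a loop on $X\times\{1\}$, which has the same weight.
\end{proof}

\begin{notation}\label{not:main}
Let $r$ be the rank of $U(X)$. Choose invertible functions $f_1,\ldots,f_r$ forming a basis of $U(X)$, with dual basis $\epsilon_1,\ldots,\epsilon_r$, such that
\[
\Lambda(X)=\bigoplus_{i=1}^r m_i\Z\,\epsilon_i,\qquad m_i\geq0,\qquad m_1\mid m_2\mid\cdots\mid m_r.
\]
We put $m=m(X)=m_1$ and $f=f_1$. If $r=0$, we put $m=0$ and $f=1$. For $\ell\in\Z$, we let $X_\ell\subset X\times\C^*$ be the subscheme with equation $t^\ell=f$. Note that $X_1\simeq X$ and that $(\Z/0)^*=\{\pm1\}$.
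\end{notation}

The integer $m$ is the greatest common divisor of all the numbers $w_\gamma(g)$, where $\gamma$ is a loop. We have
\begin{equation}\label{eq:wedge}
{\textstyle\bigwedge^r}A(X)\simeq\Z/m\qquad\text{and}\qquad A(X)/mA(X)=N(X)/mN(X).
\end{equation}

\subsection{The determinant of an isomorphism of cylinders}

Let $T$ be a torus and let $\Phi:Y\times T\to X\times T$ be an isomorphism. Denote by $a_\Phi:N(Y)\to N(X)$ the map induced by $y\mapsto\pr_X\Phi(y,1)$. The two lattices have the same rank, so $\det\Phi:=\det a_\Phi$ is an integer defined up to sign.

By Lemma \ref{lem:stable}, $\Phi$ induces an isomorphism $A(Y)\to A(X)$, and $a_\Phi$ lifts it. We deduce from \eqref{eq:wedge} that $m(Y)=m(X)=m$, that $\det\Phi$ is prime to $m$, and that its class in $(\Z/m)^*/\{\pm1\}$ is multiplicative under composition.

\begin{prop}\label{prop:det}
With the notation above, the following hold.
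\begin{enumerate}
\item If $\ell$ is prime to $m$, then $X_\ell$ is a variety, and there is an isomorphism $X_\ell\times\C^*\to X\times\C^*$ of determinant $\pm\ell$.
\item If $\Phi:Y\times T\to X\times T$ is an isomorphism and $\ell\equiv\pm\det\Phi$ modulo $m$, then $Y\simeq X_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use the construction of \cite[\S1]{DP}, with a loop in place of an action. We may assume $r\geq1$. Let $\gamma$ be a loop of weight $m\epsilon_1$, and let $b,c$ be integers with $\ell c-mb=1$. The automorphism
\[
(x,t,s)\mapsto(\gamma_s(x),t^\ell s^m,t^bs^c)
\]
of $X\times(\C^*)^2$ maps $X_\ell\times\C^*$ isomorphically onto $X_1\times\C^*$. It pulls the basis $f_1,\ldots,f_r,s$ of $U(X_1\times\C^*)$ back to $t^\ell s^m,f_2,\ldots,f_r,t^bs^c$. So $t,f_2,\ldots,f_r$ is a basis of $U(X_\ell)$, and the determinant is $\pm\ell$.

(2) Write $N=N(X)$ and $L=N(Y)$, and view $\upsilon=(f_1,\ldots,f_r)$ as a morphism from $X$ to the torus $N\otimes\C^*$. For a homomorphism $a:L\to N$, consider the fiber product
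\[
X(a)=\{(x,z)\in X\times(L\otimes\C^*)\mid \upsilon(x)=a(z)\}.
\]

We first show that $Y\simeq X(a_\Phi)$. Let $u:X\times T\to T$ be the second component of $\Phi^{-1}$. By Rosenlicht's theorem, $u(x,\tau)=c\cdot\bar u(\upsilon(x),\tau)$ for a point $c\in T$ and a homomorphism $\bar u:(N\otimes\C^*)\times T\to T$. The map $u_*$ is surjective with kernel $\Phi_*L$. So $\ker\bar u$ is the torus $L\otimes\C^*$, and its projection to $N\otimes\C^*$ is given by $a_\Phi$. Therefore $Y\simeq u^{-1}(c)\simeq X(a_\Phi)$.

Next, the isomorphism class of $X(a)$ depends only on the induced map $\bar a:L\to A(X)$. Indeed, suppose that $a'-a$ has values in $\Lambda(X)$. Choose a basis $e_1,\ldots,e_r$ of $L$ and loops $\gamma^i$ of weights $(a'-a)(e_i)$. Then the automorphism
\[
(x,z_1,\ldots,z_r)\mapsto(\gamma^1_{z_1}\cdots\gamma^r_{z_r}(x),z_1,\ldots,z_r)
\]
maps $X(a)$ isomorphically onto $X(a')$.

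Finally, we use the classical normal form for generating systems of an abelian group (compare \cite{DG}). For every surjection $\bar a:L\to\bigoplus_i(\Z/m_i)\epsilon_i$, there is a basis of $L$ such that $\bar a(e_1)=\ell'\epsilon_1$ for some integer $\ell'$, and $\bar a(e_i)=\epsilon_i$ for $i\geq2$. To see this, assume $r\geq2$ and lift the last coordinate $L\to\Z/m_r$ to a linear form on $L$. In a suitable basis this form is $(0,\ldots,0,k)$, with $k$ prime to $m_r$. The form $(m_r,0,\ldots,0,k)$ is another lift, and it is surjective. Let $L'$ be its kernel and let $e_r$ be a vector on which it equals $1$. Since $m_rA(X)=0$, the lattice $L'$ maps onto the sum of the first $r-1$ summands. Adding an element of $L'$ to $e_r$, we get $\bar a(e_r)=\epsilon_r$, and we conclude by induction on $r$.

For $a=a_\Phi$ we have $\ell'\equiv\pm\det\Phi$ modulo $m$. Changing the sign of $e_1$ if necessary, we may take $\ell'=\ell$. Thus $Y\simeq X(\mathrm{diag}(\ell,1,\ldots,1))\simeq X_\ell$.
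\end{proof}

Let $H(X)\subset(\Z/m)^*$ be the subgroup formed by the classes $\pm\det\Phi$, where $\Phi$ is an automorphism of $X\times T$ for some torus $T$.

\begin{thm}\label{thm:class}
For every variety $X$, the map $\ell\mapsto X_\ell$ induces a bijection
\[
(\Z/m(X))^*/H(X)\longrightarrow\LL(X).
\]
If $\ell^n\in H(X)$ for some $n\geq1$, then $X_\ell^{\,n}\simeq X^n$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:det}, $\LL(X)$ consists of the $X_\ell$ with $\ell$ prime to $m$. Let $\Phi_\ell$ be the isomorphism given by part (1) of that proposition. If $X_\ell\simeq X_{\ell'}$, then $\Phi_{\ell'}$ and $\Phi_\ell^{-1}$ yield an automorphism of $X\times\C^*$ of determinant $\pm\ell'/\ell$ modulo $m$. Conversely, suppose that $\ell'/\ell\in H(X)$. Composing $\Phi_\ell\times\id$ with an automorphism of some $X\times T$, we get an isomorphism $X_\ell\times T\to X\times T$ of determinant $\pm\ell'$ modulo $m$. So $X_\ell\simeq X_{\ell'}$ by part (2).

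Now suppose that $\ell^n\in H(X)$. Take the product of $n$ copies of $\Phi_\ell$, and correct one of them by an automorphism of determinant $\pm\ell^{-n}$. This gives an isomorphism $X_\ell^{\,n}\times T\to X^n\times T$ of determinant $\pm1$ modulo $m$. Loops on $X$ induce loops on $X^n$, so $m(X^n)$ divides $m$. Part (2), applied to $X^n$, gives $X_\ell^{\,n}\simeq X^n$.
\end{proof}

\begin{rem}\label{rem:use}
Suppose that $U(X)=\Z f\oplus U_0$, that all loops have weight zero on $U_0$, and that some loop has weight $m\geq1$ on $f$. Then $m(X)$ divides $m$, and we can take $f_1=f$. Since $(\Z/m)^*\to(\Z/m(X))^*$ is surjective, $\LL(X)$ consists of the covers $t^\ell=f$ with $\ell$ prime to $m$. The class of such a cover depends only on $\pm\ell$ modulo $m$.

This applies with $U_0=0$ to the complement of an irreducible hypersurface $\{f=0\}\subset\A^n$, if $f$ is semi-invariant of weight $m$. In particular, for $m\geq3$ the $\varphi(m)/2$ hypersurfaces \eqref{eq:DP} are the only varieties with their $\C^*$-cylinder.
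\end{rem}

\section{Affine surfaces with prescribed failure of cancellation}

We say that a faithful $\C^*$-action on a variety $S$ is \emph{tight} if every morphism $\C^*\to S$ has its image in an orbit. This holds for principal $\C^*$-bundles over products of smooth curves of positive genus.

It also holds if $S$ has an invertible function $t$ of weight $m\geq1$ such that $E=\{t=1\}$ is a smooth irreducible curve of positive genus. Indeed, given $c:\C^*\to S$, we can write $t(c(s^m))=\lambda(s)^m$ with $\lambda$ invertible. Then $s\mapsto\lambda(s)^{-1}\cdot c(s^m)$ is a morphism to $E$, hence is constant.

\begin{lemma}\label{lem:tight}
Let $S$ and $S'$ be varieties with tight actions. If $S\times\A^k\simeq S'\times\A^k$ for some $k\geq0$, then there is an isomorphism $S\to S'$ that is equivariant up to the inversion of $\C^*$.
\end{lemma}

\begin{proof}
The affine line is covered by two copies of $\C^*$. So a morphism from $\A^1$ to $S$ or $S'$ has its image in an orbit, and is constant. The given isomorphism and its inverse therefore descend to $S$ and $S'$. The resulting isomorphism $S\to S'$ maps orbits onto orbits. A general orbit is free, and on it the isomorphism has the form $s\mapsto cs^{\pm1}$. One of the two signs occurs on a dense subset of $S$, and the lemma follows.
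\end{proof}

If an orbit in a smooth $\C^*$-surface has stabilizer $\mu_k$, then $\mu_k$ acts on the normal line by a character. This \emph{normal weight} in $\Z/k$ is the usual Seifert invariant of the orbit \cite{OW}. Inverting the action changes the signs of all normal weights.

\begin{prop}\label{prop:surfaces}
Consider one of the following families of smooth surfaces $S_\ell\subset\A^2\times\C^*$, indexed by the integers $\ell$ prime to $m$:
\begin{enumerate}
\item $u^p+v^q=t^\ell$, where $p,q\geq2$ are coprime and $m=pq$;
\item $u+u^2v=t^\ell v^{m-1}$, where $m\geq3$.
\end{enumerate}
Each $S_\ell$ has a tight action which is not free. If $S_\ell\times\A^k\simeq S_{\ell'}\times\A^k$ for some $k\geq 0$, then $\ell'\equiv\pm\ell$ modulo $m$.
\end{prop}

\begin{proof}
(1) Let $\C^*$ act with weights $(q\ell,p\ell,m)$ on $(u,v,t)$. The curve $t=1$ has genus $(p-1)(q-1)/2>0$, so the action is tight. There are two nonfree orbits, $u=0$ and $v=0$. Their stabilizers are $\mu_p$ and $\mu_q$, and their normal weights are $q\ell\in\Z/p$ and $p\ell\in\Z/q$. These determine $\ell$ modulo $m$, so Lemma \ref{lem:tight} applies.

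(2) Let $\C^*$ act with weights $(\ell,-\ell,m)$. The curve
\[
E=\{u+u^2v=v^{m-1}\}\subset\A^2
\]
meets the line $v=0$ only at the origin, where it is smooth. Outside this line, the substitution $y=1+2uv$ identifies it with an open subset of the curve $y^2=1+4v^m$. So $E$ is smooth and irreducible of positive genus, and the action is tight. The only nonfree orbit is $u=v=0$. Its stabilizer is $\mu_m$ and its normal weight is $-\ell$, and we conclude as before.
\end{proof}

By Remark \ref{rem:use}, the first family is the whole set $\LL(S_1)$, which is thus in bijection with $(\Z/pq)^*/\{\pm1\}$. This completes the study of these surfaces in \cite[\S2]{DP}, where $p$ is assumed prime.

To obtain larger groups $H(X)$, we use principal bundles associated with torsion line bundles, as in \cite{Du}. Let $B$ be a product of smooth affine curves of positive genus, and let $M\in\Pic(B)$ have finite order $m$. Denote by $M^\times$ the complement of the zero section in $M$.

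\begin{lemma}\label{lem:bundle}
Let $X=M^\times\times\A^k$, with $k\geq0$. Then $m(X)=m$, and $X_\ell\simeq(M^{\ell'})^\times\times\A^k$ if $\ell\ell'\equiv1$ modulo $m$. The group $H(X)$ consists of the classes $\pm h$ such that $\sigma^*M\simeq M^h$ for some $\sigma\in\Aut(B)$.
\end{lemma}

\begin{proof}
The invertible elements of $\OO(M^\times)=\bigoplus_jH^0(B,M^{-j})$ are homogeneous. So $U(X)=\Z f\oplus U(B)$, where $f$ has weight $m$ for the action on the fibers of $M^\times$. A morphism $\C^*\to X$ has its image in a fiber over $B$, and $f$ is an $m$-th power on such a fiber. Hence every loop has weight zero on $U(B)$ and weight divisible by $m$ on $f$. Thus $m(X)=m$ and we can take $f_1=f$.

The action $(x,t)\mapsto(s^\ell x,s^mt)$ makes $\{t^\ell=f\}\subset M^\times\times\C^*$ a principal bundle $M'^\times$ over $B$. Its two projections show that $M'^\ell\simeq M$ and that $M'^m$ is trivial. Hence $M'\simeq M^{\ell'}$. By Lemma \ref{lem:tight}, we have $X_\ell\simeq X$ if and only if $\sigma^*M\simeq M^{\pm\ell'}$ for some $\sigma\in\Aut(B)$. The last assertion now follows from Theorem \ref{thm:class}.
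\end{proof}

\begin{lemma}\label{lem:curve}
Let $m\geq1$ and let $G\subset(\Z/m)^*$ be a subgroup. There are a smooth affine curve $B$ of arbitrarily large genus and an element $M\in\Pic(B)$ of order $m$ such that $\Aut(B)\simeq G$ and the orbit of $M$ under $\Aut(B)$ is $\{M^g\mid g\in G\}$.
\end{lemma}

\begin{proof}
A smooth projective curve of sufficiently large genus $g_0\geq2$ has a connected \'etale Galois cover $C$ with group $\Z/m\rtimes G$. The group $G$ acts freely on $\overline B=C/(\Z/m)$. The cover $C\to\overline B$ gives a $G$-equivariant embedding of the character group of $\Z/m$ into $\Pic(\overline B)$. A generator $M$ of its image has $G$-orbit $\{M^g\mid g\in G\}$.

By the Lefschetz formula, $H^1(\overline B,\Q)\simeq\Q^2\oplus\Q[G]^{2g_0-2}$, so $\Z[G]$ acts faithfully on the Jacobian of $\overline B$. Hence for each nonzero $\sum n_gg\in\Z[G]$, the map $p\mapsto\sum n_g[gp]$ from $\overline B$ to $\Pic(\overline B)$ is nonconstant. It follows that for $p$ outside a countable set, $M$ still has order $m$ on $B=\overline B\setminus Gp$. We also choose $p$ with trivial stabilizer in the finite group $\Aut(\overline B)$. Then $\Aut(B)=G$.
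\end{proof}

\begin{thm}\label{thm:real}
Let $m\geq1$, let $H\subset(\Z/m)^*$ be a subgroup containing $-1$, and let $d\geq2$. There is a smooth affine variety $X$ of dimension $d$ with $m(X)=m$ and $H(X)=H$, which is affine-ruled if $d\geq3$ and receives no nonconstant morphism from $\A^1$ if $d=2$. In particular, every finite abelian group occurs in Theorem \ref{thm:class} in every dimension $d\geq2$.
\end{thm}

\begin{proof}
Apply Lemmas \ref{lem:curve} and \ref{lem:bundle} with $G=H$ and $k=d-2$. For the last assertion, $\prod_i\Z/n_i$ is a quotient of $(\Z/m)^*/\{\pm1\}$ when $m$ is a product of distinct primes $p_i\equiv1$ modulo $2n_i$.
\end{proof}

\section{Affine-ruled counterexamples without $\C^*$-actions}

In the examples of \cite{Du,DP} and of the previous section, the relevant loop is an action. We now construct varieties with a loop that cannot be replaced by an action. The loop is nontrivial on one degenerate fiber and comes from the identity of $\A^2$ on another. Elementary matrices can interpolate between these two behaviours, while automorphisms of finite order cannot.

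\begin{notation}
Let $d\geq4$ and let $m\geq5$, $m\neq6$, so that $\varphi(m)\geq4$. Put $B=(\A^1\setminus\{2,3\})^{d-3}$ and let $x$ be the first coordinate on $B$. For $\ell$ prime to $m$, let $X_\ell\subset B\times\C^*\times\A^3$ be the hypersurface
\[
x(x-1)z=u+u^2v-\bigl(x+(1-x)t^\ell\bigr)v^{m-1},
\]
where $t$ is the coordinate on $\C^*$. It is obtained from $X=X_1$ by adjoining an $\ell$-th root of $t$.
\end{notation}

\begin{thm}\label{thm:noaction}
The $X_\ell$ are smooth factorial affine-ruled varieties of dimension $d$. The map $\ell\mapsto X_\ell$ induces a bijection from $(\Z/m)^*/\{\pm1\}$ onto $\LL(X)$. No $X_\ell$ admits a nontrivial $\C^*$-action.
\end{thm}

\begin{proof}
Let $S_\ell$ and $E$ be as in Proposition \ref{prop:surfaces}(2) and its proof. The fibers of $X_\ell\to B$ are
\begin{equation}\label{eq:fibers}
S_\ell\times\A^1\ \text{ if }x=0,\qquad E\times\C^*\times\A^1\ \text{ if }x=1,\qquad\C^*\times\A^2\ \text{ otherwise}.
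\end{equation}
The projection $\pi:X_\ell\to B\times\C^*$ is flat, with fibers $E\times\A^1$ or $\A^2$. So $\pi$ is smooth, and $X_\ell$ is smooth and irreducible. The open subset $x(x-1)\neq0$ is the product of $\C^*\times\A^2$ with an open subset of $B$, so $X_\ell$ is affine-ruled. By \eqref{eq:fibers}, $x$ and $x-1$ are prime in $\OO(X_\ell)$. Hence $X_\ell$ is factorial by Nagata's criterion, and $U(X_\ell)=\Z t\oplus U(B)$. Every morphism $\C^*\to B$ is constant, so all loops preserve the projection to $B$ and have weight zero on $U(B)$.

\smallskip
\emph{A loop of weight $m$ on $t$.} Write $\mathrm{diag}(s,s^{-1})$ as a product of elementary matrices over $\C[s^{\pm1}]$, and multiply the off-diagonal entry of each of them by $1-x$. Let $G_0(x,s)$ be the resulting product, and put $G(x,s)=G_0(x,s)G_0(x,1)^{-1}\in\mathrm{SL}_2(\C[x,s^{\pm1}])$. Then
\[
G(0,s)=\mathrm{diag}(s,s^{-1}),\qquad G(1,s)=G(x,1)=\mathrm{Id}.
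\]
Consider the loop on $B\times\C^*\times\A^2$ that multiplies $t$ by $s^m$ and acts on $(u,v)$ by $G(x,s)$. Let $Q$ be the right-hand side of the equation of $X$. The loop transforms $Q$ into $sQ$ modulo $x$, and into $Q$ modulo $x-1$. The corresponding automorphism of $R=\OO(B)[s^{\pm1},t^{\pm1},u,v]$ therefore fixes $x(x-1)$ and maps the ideal $I=(x(x-1),Q)$ onto itself. As usual for affine modifications \cite{KZ}, it extends to an automorphism of $R[I/x(x-1)]=\OO(\C^*\times X)$. This gives the required loop on $X$. By Remark \ref{rem:use}, the map $(\Z/m)^*/\{\pm1\}\to\LL(X)$ is well defined and surjective.

\smallskip
\emph{Injectivity.} Any morphism $X_\ell\to B$ is constant on the general fibers $\C^*\times\A^2$ of the projection to $B$. This projection has the section $u=v=z=0$, $t=1$, so the morphism factors through it. Hence an isomorphism $X_\ell\to X_{\ell'}$ covers an automorphism of $B$, and $S_\ell\times\A^1$ is isomorphic to a fiber of $X_{\ell'}\to B$. It is not $\C^*\times\A^2$, because every morphism $\A^1\to S_\ell$ is constant. By Lemma \ref{lem:tight} it is not $E\times\C^*\times\A^1$, because the tight action on $E\times\C^*$ is free. So it is $S_{\ell'}\times\A^1$, and $\ell'\equiv\pm\ell$ by Proposition \ref{prop:surfaces}.

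\smallskip
\emph{Absence of actions.} Suppose that $X_\ell$ has a nontrivial $\C^*$-action, which we may assume faithful. Let $w$ be the weight of $t$. If $w=\pm1$, then $m(X_\ell)=1$, so $\LL(X_\ell)=\LL(X)$ has one element. This contradicts $\varphi(m)\geq4$. Hence there is a root of unity $\zeta\neq1$ with $\zeta^w=1$. It acts on $X_\ell$ over $B\times\C^*$.

The fixed locus $F$ of $\zeta$ is smooth over $B\times\C^*$, as is the fixed locus of any finite group acting on a smooth family in characteristic zero \cite[Proposition 3.4]{Ed}. Since $F\neq X_\ell$, its components have relative dimension at most one.

On a fiber $E\times\C^*\times\A^1$ of \eqref{eq:fibers}, the $\C^*$-action preserves the projection to $E$, because $E$ has positive genus. So $\zeta$ maps each line $\{(e,t)\}\times\A^1$ to itself and, having finite order, fixes a point on it. Consequently, over a point of $B\times\C^*$ with $x=1$, the fiber of $F$ contains a curve dominating $E$.

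On the other hand, every automorphism of finite order of $\A^2$ is linearizable \cite{Ka}. So the one-dimensional fibers of $F$ over points with $x\neq0,1$ are affine lines. Restrict $F$ to a general smooth curve through a point with $x=1$. We get a smooth surface with an $\A^1$-fibration, one of whose fibers contains a curve of positive genus. This is impossible, because the fibration extends to a $\mathbb P^1$-fibration on a smooth projective surface, and all components of the fibers of the latter are rational.
\end{proof}

\begin{rem}
We do not know whether there is a smooth affine threefold without $\C^*$-action for which Laurent cancellation fails.
\end{rem}

\section{Affine varieties with isomorphic products or powers}

A point of an affine variety is \emph{good} if it is not in the image of a nonconstant morphism from $\A^1$. The variety is not $\A^1$-uniruled if a very general point is good. For brevity we then call it \emph{non-uniruled}; this term will always include affineness. A product is non-uniruled if and only if its factors are.

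\subsection{Families of endomorphisms}

We begin with an affine counterpart of Mori's bend-and-break lemma, proved by a rescaling argument in the manner of Brody.

\begin{lemma}\label{lem:rigid}
Let $x_0$ be a good point of an affine variety $X$, let $S$ and $Z$ be varieties, and let $z_0\in Z$. If a morphism $\phi:S\times Z\to X$ maps $S\times\{z_0\}$ to $x_0$, then $\phi(s,z)$ does not depend on $s$.
\end{lemma}

\begin{proof}
Any two points of a variety lie in the image of a smooth irreducible affine curve, so we may assume that $S$ and $Z$ are such curves. Embed $X$ as a closed subvariety of $\A^k$ with $x_0=0$. Expand $\phi=\sum_{j\geq1}c_jz^j$ in a local parameter $z$ at $z_0$. Since the components of $\phi$ lie in $\OO(S)\otimes\OO(Z)$, the coefficients $c_j\in\OO(S)^k$ span a finite-dimensional vector space.

Suppose that some $c_j$ is nonconstant. Then it has a pole at a point of the smooth completion of $S$. Let $\sigma$ be a local parameter at this point, and let $d_j$ be the largest pole order there of a component of $c_j$. The $d_j$ are bounded above. So $d_j/j$ has a maximum $a/b$, with $a,b\geq1$, which is attained for finitely many $j$. Substitute $\sigma=\varepsilon^b$ and $z=\varepsilon^ay$. We obtain a point of $X$ with coordinates in $\C[[\varepsilon]][[y]]$. Its reduction modulo $\varepsilon$ is a nonconstant polynomial map $\A^1\to X$ sending $0$ to $x_0$, a contradiction.
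\end{proof}

The next statement concerns endomorphisms. For related results on automorphism groups, see \cite{AG,Pe}.

\begin{prop}\label{prop:torus}
Let $X$ be non-uniruled. There is a torus $T_X$ acting faithfully on $X$ with the following property. If $S$ is a variety and $\phi:S\times X\to X$ is a morphism such that $\phi(s_0,\cdot)=\id$ for some $s_0\in S$, then $\phi(s,x)=\tau(s)x$ for a morphism $\tau:S\to T_X$.

The orbit of a very general point is closed and free, and $T_{X\times X'}=T_X\times T_{X'}$ for every non-uniruled $X'$.
\end{prop}

\begin{proof}
Embed $X$ in $\A^k$ and fix a good point $x_0$. For a finite-dimensional subspace $V\subset\OO(X)$, the endomorphisms of $X$ with components in $V$ form a closed subset of $V^k$. A family of endomorphisms parametrized by a variety is the same thing as a morphism to one of these sets. Let $M$ be an irreducible closed subset of one of them, containing $\id$. By Lemma \ref{lem:rigid}, only finitely many elements of $M$ fix $x_0$. So $\dim M\leq\dim X$, and we can choose $M$ of maximal dimension.

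If $M'$ is another such subset, the closure of $M\circ M'$ is one too, and it contains $M$ and $M'$. Hence it equals $M$. Thus $M$ is a monoid, and every $\phi$ as in the statement factors through $M$. The components of the elements of $M$ span a finite-dimensional $M$-stable space $V$, and $M$ embeds as a closed subset of $\mathrm{End}(V)$. The dense open subset $T_X=M\cap\mathrm{GL}(V)$ is a closed submonoid of $\mathrm{GL}(V)$, hence a connected linear algebraic group.

Every morphism $\A^1\to M$ passing through $\id$ is constant, since its values fix $x_0$. So $T_X$ contains no additive group and is a torus. Recall that if a torus orbit in an affine variety is not closed, then some one-parameter subgroup, applied to a point of the orbit, has a limit outside it. This gives a nonconstant morphism from $\A^1$ through that point. Therefore $M=T_X$, and the orbits of good points are closed. General orbits are free because the action is faithful.

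Finally, take a family of endomorphisms of $X\times X'$ that equals the identity at $s_0$. Its first component has the form $\tau(s,x')x$, with $\tau(s_0,x')=1$. By Rosenlicht's theorem, $\tau$ does not depend on $x'$. The second component is treated in the same way.
\end{proof}

In particular, the loops on a non-uniruled variety are the one-parameter subgroups of $T_X$. So for these varieties all counterexamples do come from $\C^*$-actions, in contrast with Theorem \ref{thm:noaction}.

\subsection{Unique factorization modulo the torus}

By a \emph{functor} we mean a contravariant functor from varieties to sets, and we identify a variety with its functor of points. Products, images and surjectivity are understood on $R$-points, for every variety $R$. A functor is \emph{trivial} if it is isomorphic to a point. For a non-uniruled variety $X$, put
\[
\overline X(R)=X(R)/T_X(R).
\]
Every map from a variety $R$ to $\overline X$ lifts to a morphism to $X$, which is unique up to multiplication by a morphism $R\to T_X$. We have $\overline{X\times X'}=\overline X\times\overline{X'}$, and $\overline T$ is trivial for a torus $T$.

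\begin{defn}
A \emph{block} is a functor $P$ such that $P\times P'\simeq\overline V$ for some functor $P'$ and some non-uniruled variety $V$. The resulting surjection $q:V\to P$ is a \emph{chart} of $P$, and we write $q':V\to P'$ for the other projection.

A map $\pi:W\to P$ from a functor to a block is \emph{split} if there are a chart $q:V\to P$, a variety $S$ and a map $\rho:S\times V\to W$ such that
\begin{equation}\label{eq:split}
\pi^{-1}(q(v))=\{\rho(s,v)\mid s\in S(R)\}\qquad\text{for all }R\text{ and all }v\in V(R).
\end{equation}
\end{defn}

Products and direct factors of blocks are blocks. Split maps are surjective, and a product of split maps is split. The identity of a block is split, and so is the map from a variety or a block to a point. Hence the projections of a product of blocks are split.

Every chart is split as well. Indeed, lift $(v',v)\mapsto(q(v),q'(v'))$ to a morphism $\nu:V\times V\to V$. Then \eqref{eq:split} holds with $S=T_V\times V$ and $\rho((\tau,v'),v)=\tau\,\nu(v',v)$.

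The following lemma is a form of the strict refinement property of Chang, J\'onsson and Tarski \cite{CJT}.

\begin{lemma}\label{lem:refine}
Let $\pi:W_1\times W_2\to P$ be split. Then there is a decomposition $P\simeq P_1\times P_2$ for which $\pi=\pi_1\times\pi_2$, where the maps $\pi_i:W_i\to P_i$ are split.
\end{lemma}

\begin{proof}
For two $R$-points $w=(w_1,w_2)$ and $w'=(w_1',w_2')$, put $w*w'=(w_1,w_2')$. Let $q$ and $\rho$ be as in \eqref{eq:split}, and lift the map
\[
(s,s',v,v')\mapsto\bigl(\pi(\rho(s,v)*\rho(s',v')),\,q'(v)\bigr)\in P\times P'
\]
to a morphism $\psi:S^2\times V^2\to V$. Fix $s_0\in S$. Then $\psi(s_0,s_0,v,v)=\alpha(v)v$ for a morphism $\alpha:V\to T_V$. Replacing $\psi$ by $\alpha(v)^{-1}\psi$, we may assume that $\alpha=1$. By Proposition \ref{prop:torus}, $\psi(s,s',v,v)=\tau(s,s')v$, and in the same way we may assume that $\tau=1$. For a good point $v_0\in V$, the morphism $\psi$ now maps $S^2\times\{(v_0,v_0)\}$ to $v_0$. By Lemma \ref{lem:rigid}, it does not depend on $(s,s')$. In view of \eqref{eq:split}, this means that $\pi(w*w')$ depends only on $\pi(w)$ and $\pi(w')$.

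Fix a $\C$-point $o=(o_1,o_2)$. Put $\pi_1(w_1)=\pi(w_1,o_2)$ and $\pi_2(w_2)=\pi(o_1,w_2)$, and let $P_i$ be the image of $\pi_i$. We have
\[
(w_1,o_2)=w*o,\qquad(o_1,w_2)=o*w,\qquad w=(w_1,o_2)*(o_1,w_2).
\]
So $\pi(w)$ and the pair $(\pi_1(w_1),\pi_2(w_2))$ determine each other. This gives the decomposition. Finally, $\pi_i$ satisfies \eqref{eq:split} with the chart $\pr_i\circ q$ and the map $\pr_i\circ\rho$.
\end{proof}

\begin{lemma}\label{lem:bound}
If a variety $W$ has a split map onto a product of $k$ nontrivial blocks, then $k\leq\dim W$.
\end{lemma}

\begin{proof}
Let $P$ be a nontrivial block, with chart $q:V\to P$. Choose $v_0\in V$ whose orbit $O$ is closed and free, and put $p=q(v_0)$. Identify $P$ with $P\times\{q'(v_0)\}\subset\overline V$. A map from a variety $R$ to $P$ then lifts to a morphism $g:R\to V$, and the $\C$-points mapped to $p$ form the closed set $g^{-1}(O)$. If this set is all of $R$, then $g=\alpha\cdot v_0$ for a morphism $\alpha:R\to T_V$, and the given map is the constant $p$. Since $P$ is nontrivial, it follows that $P(\C)\neq\{p\}$.

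Now let $\pi:W\to P_1\times\cdots\times P_k$ be split, with $V$, $S$ and $\rho$ as in \eqref{eq:split}, and choose such a point $p_i$ in each $P_i$. Let $W_j\subset W(\C)$ be the set on which the first $j$ components of $\pi$ are $p_1,\ldots,p_j$. These sets are closed. Since $\pi$ is surjective, $W_0\supsetneq W_1\supsetneq\cdots\supsetneq W_k\neq\emptyset$. Moreover $W_j=\rho(S(\C)\times F_j)$, where $F_j\subset V(\C)$ is a fiber of the chart $V\to P_1\times\cdots\times P_j$. Charts are split, so $F_j$ is the image of a variety. Hence each $W_j$ is irreducible, and $k\leq\dim W$.
\end{proof}

A nontrivial block is \emph{indecomposable} if it is not a product of two nontrivial blocks.

\begin{cor}\label{cor:KS}
Every block is a finite product of indecomposable blocks. Every isomorphism $\prod_iP_i\to\prod_jQ_j$ between two such products is, up to a permutation of the factors, a product of isomorphisms $P_i\to Q_i$.
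\end{cor}

\begin{proof}
Existence follows from Lemma \ref{lem:bound} applied to a chart. Each component $\prod_iP_i\to Q_j$ of an isomorphism is split. By Lemma \ref{lem:refine}, it factors through a single $P_{i(j)}$. So the isomorphism is a product of maps $P_i\to\prod_{i(j)=i}Q_j$, each of which must be an isomorphism. Since $P_i$ is indecomposable, exactly one $j$ satisfies $i(j)=i$.
\end{proof}

\subsection{Cancellation of arbitrary factors and extraction of roots}

\begin{prop}\label{prop:surj}
Let $X$ be non-uniruled and let $Y$ be a variety. Suppose that $X^n\simeq Y^n$ for some $n\geq1$, or that $X\times Z\simeq Y\times Z$ for some variety $Z$. Then there is a surjective map $Y\to\overline X$.
\end{prop}

\begin{proof}
In the first case $Y$ is non-uniruled and $\overline X^{\,n}\simeq\overline Y^{\,n}$. So $\overline X\simeq\overline Y$ by Corollary \ref{cor:KS}.

In the second case, fix an isomorphism $\Psi:Y\times Z\to X\times Z$ and a decomposition of $\overline X$ into indecomposable blocks. Let $q:X\to\overline X$ be the projection. Let $\beta:Z\to C$ be a split map to a product of indecomposable blocks, regarded as the list of its components. Then
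\[
(q\times\beta)\circ\Psi:Y\times Z\to\overline X\times C
\]
is split. By Lemma \ref{lem:refine} and Corollary \ref{cor:KS}, each of its components factors through exactly one of $Y$ and $Z$. Those of the first kind form a split map $Y\to D'$, and the others form a split map $\beta':Z\to C'$. We have $D'\times C'\simeq\overline X\times C$.

The operation $\beta\mapsto\beta'$ preserves inclusions of lists. Starting from the empty list and iterating, we therefore obtain an increasing sequence of lists. By Lemma \ref{lem:bound}, their lengths are at most $\dim Z$. So at some step $C'\simeq C$, and then $D'\simeq\overline X$ by Corollary \ref{cor:KS}.
\end{proof}

\begin{prop}\label{prop:lift}
Let $X$ be non-uniruled, and suppose that $X^n\times Z\simeq Y^n\times Z$ for some varieties $Y$, $Z$ and some $n\geq1$. Let $h:X\to Y$, $g:Y\to X$ and $\alpha:X\to T_X$ be morphisms such that $g(h(x))=\alpha(x)x$. Then there are a torus $T$ and an isomorphism $\Phi:X\times T\to Y\times T$ with $\pr_Y\Phi(x,1)=h(x)$.
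\end{prop}

\begin{proof}
For a variety $W$, let $\Lambda^+(W)\subset N(W)$ be the monoid of weights of all morphisms $\gamma:\C^*\times W\to W$ with $\gamma_1=\id$, loops or not. Let $A^+(W)$ be the quotient of $N(W)$ by the subgroup $\Lambda^+(W)\cap-\Lambda^+(W)$. If a morphism $p:W\to W'$ has a section $i$, then $p\circ\gamma_s\circ i$ has weight $p_*w_\gamma$. So $p_*\Lambda^+(W)\subset\Lambda^+(W')$. Applying this to projections, we see that $A^+(W\times W')=A^+(W)\oplus A^+(W')$. By the structure theorem for finitely generated abelian groups, our hypothesis implies
\[
A^+(X)\simeq A^+(Y),\qquad N(X)\simeq N(Y),\qquad\dim X=\dim Y.
\]

Put $W=Y\times T_X$ and $k=\dim T_X$. The morphism $p:W\to X$, $(y,\tau)\mapsto\tau^{-1}g(y)$, has the section $i=(h,\alpha)$. So $K=\ker p_*$ is a direct summand of $N(W)$ of rank $k$. The surjection $A^+(W)\to A^+(X)$ induced by $p_*$ is bijective, since $A^+(W)=A^+(Y)\simeq A^+(X)$ is finitely generated. Hence $K\subset\Lambda^+(W)$.

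Choose $\gamma^1,\ldots,\gamma^k$ whose weights form a basis of $K$. Choose invertible functions $u_1,\ldots,u_k$ on $W$ with $w_{\gamma^j}(u_l)=\delta_{jl}$. Dividing $u_l$ by $u_l\circ i\circ p$ does not change these weights, so we may assume that $u_l\circ i=1$. Define
\[
\Phi:X\times(\C^*)^k\to W,\qquad\Phi(x,s)=\gamma^1_{s_1}\cdots\gamma^k_{s_k}(i(x)).
\]
Then $u_l(\Phi(x,s))=s_l$. By Proposition \ref{prop:torus}, $p(\Phi(x,s))=\tau(s)x$ for a morphism $\tau:(\C^*)^k\to T_X$. So $(p,u_1,\ldots,u_k)\circ\Phi$ is an automorphism, and $\Phi$ is a closed immersion. Its source and target are varieties of the same dimension, so it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:products}
Let $X$ be non-uniruled and let $Y$ be a variety. The following are equivalent:
\begin{enumerate}
\item $X\times\C^*\simeq Y\times\C^*$;
\item $X\times Z\simeq Y\times Z$ for some variety $Z$;
\item $X^n\simeq Y^n$ for some $n\geq1$.
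\end{enumerate}
Moreover $m(X^2)=m(X)$, and for $\ell$ prime to $m(X)$ and $n\geq2$ we have $X_\ell^{\,n}\simeq X^n$ if and only if $\ell^n\in H(X^2)$.
\end{thm}

\begin{proof}
Condition (1) clearly implies (2), and it implies (3) by Theorem \ref{thm:class}. Assume (2) or (3). Lift the surjection $Y\to\overline X$ of Proposition \ref{prop:surj} to a morphism $g:Y\to X$. Surjectivity on $X$-points gives $h:X\to Y$ such that $g\circ h$ and $\id$ have the same class in $\overline X(X)$. By Proposition \ref{prop:lift}, $X\times T\simeq Y\times T$ for a torus $T$. Proposition \ref{prop:det} then gives (1).

By Proposition \ref{prop:torus}, $\Lambda(X^n)=\Lambda(X)^n$, so $m(X^n)=m(X)=m$ for all $n\geq1$. An automorphism of $\overline X$ lifts to an endomorphism $h$ of $X$. Multiplying $h$ by a morphism $X\to T_X$ changes $h_*$ by a map with values in $\Lambda(X)\subset mN(X)$. So $\det h_*$ defines a homomorphism $\det:\Aut(\overline X)\to(\Z/m)^*$. We claim that
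\begin{equation}\label{eq:H}
H(X)=\pm\det\bigl(\Aut(\overline X)\bigr).
\end{equation}
Indeed, an automorphism $\Phi$ of $X\times T$ induces an automorphism of $\overline{X\times T}=\overline X$, which is lifted by $x\mapsto\pr_X\Phi(x,1)$. The reverse inclusion is Proposition \ref{prop:lift} with $Y=X$.

By Corollary \ref{cor:KS}, $\Aut(\overline X^{\,n})$ is generated by automorphisms of single indecomposable factors and by involutions exchanging two isomorphic ones. Each generator affects at most two copies of $\overline X$. Applying \eqref{eq:H} to $X^n$, we get $H(X^n)=H(X^2)$ for all $n\geq2$. Finally, $X_\ell^{\,n}\simeq(X^n)_{\ell^n}$ by Proposition \ref{prop:det}. The last assertion thus follows from Theorem \ref{thm:class} applied to $X^n$.
\end{proof}

The integer $e$ of the introduction is therefore the order of $\ell$ modulo $H(X^2)$. It remains to see that all values occur.

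\begin{prop}
For every $e\geq1$ there are nonisomorphic smooth non-uniruled varieties $X$ and $Y$ such that, for $n\geq2$, we have $X^n\simeq Y^n$ if and only if $e$ divides $n$. One can take surfaces if $e\geq2$, and threefolds if $e=1$.
\end{prop}

\begin{proof}
Let $e\geq2$. Choose a prime $m\equiv1$ modulo $2e$. The subgroup $H\subset(\Z/m)^*$ of index $e$ contains $-1$, and we let $X$ be the corresponding surface of Theorem \ref{thm:real}. By the previous proof, $H(X^2)$ is generated by $H$ and by determinants of involutions. These equal $\pm1$ because $m$ is prime. So $H(X^2)=H$, and we take $Y=X_\ell$ for a primitive root $\ell$.

For $e=1$, apply Lemma \ref{lem:curve} twice with $G$ trivial. We get curves $B_1$, $B_2$ of distinct positive genera without nontrivial automorphisms, and line bundles $M_1$, $M_2$ on them of orders $3$ and $4$. The blocks $\overline{B_i}=B_i$ are indecomposable by Lemma \ref{lem:bound}. So $B=B_1\times B_2$ has no nontrivial automorphism, by Corollary \ref{cor:KS}. Let $M=M_1\boxtimes M_2$ and $X=M^\times$. By Lemma \ref{lem:bundle}, $m(X)=12$ and $H(X)=\{\pm1\}$. Hence $Y=X_5\simeq(M^5)^\times$ is not isomorphic to $X$.

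The square $X^2$ is the principal $(\C^*)^2$-bundle over $B^2$ associated with the two pull-backs $(M',M'')$ of $M$. Exchanging the two copies of $B_1$ transforms this pair into $(M'^9\otimes M''^4,\,M'^4\otimes M''^9)$. The matrix of exponents has determinant $65\equiv5$ modulo $12$. Since $\mathrm{SL}_2(\Z)\to\mathrm{SL}_2(\Z/12)$ is surjective, an automorphism of $(\C^*)^2$ transforms the new pair into $(M'^5,M'')$. Thus $X^2\simeq Y\times X\simeq(X^2)_5$. So $5\in H(X^2)$, and $X^n\simeq Y^n$ for all $n\geq2$.
\end{proof}

\begin{rem}
Neither hypothesis on $X$ can be removed from Theorem \ref{thm:products}. Danielewski's nonisomorphic affine-ruled surfaces \cite{Da} satisfy (2) with $Z=\A^1$. Shioda \cite{Sh} found nonisomorphic elliptic curves that satisfy (2) with $Z$ an elliptic curve. In both cases all invertible functions are constant, so (1) fails by Theorem \ref{thm:class}.
\end{rem}

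\end{document}
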